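\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\a{\alpha}
\def\b{\beta}
\def\l{\lambda}
\def\L{\Lambda}
\def\one{\mathbf{1}}
\def\U{\widehat{\mathcal U}}

\begin{document}

\title{Heisenberg Wavelet Sets from a Single Gabor Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Currey and Mayeli proved that a subset of $[-1,1]$ is a Heisenberg wavelet set
exactly when its integer translates are disjoint and its dyadic dilates
partition the line. We give a short proof whose only tool is Parseval's
identity for Fourier series. The translation condition comes from testing one
indicator function against itself. The dilation condition then comes from the
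same identity that proves sufficiency. The proof applies to all lattice
parameters. By a separate argument we also obtain a pointwise form of their
necessary condition for wavelet frame generators.
\end{abstract}

\maketitle

{\footnotesize Keywords and phrases: \textit{Heisenberg group, wavelet set,
Gabor field, Parseval frame, Calder\'on sum}}

\section{introduction}\label{intro}

On the real line, a set of frequencies defines a Parseval frame wavelet exactly
when it packs by translations and tiles by dilations; see \cite{HL}, and
\cite{DL} for orthonormal wavelets. On the Heisenberg group $N$ each frequency
$\l\ne0$ carries a copy of $L^2(\R)$, on which lattice translations act by
time-frequency shifts. In \cite[Chapter 6]{F} this link with Gabor analysis is
applied to frames of translates, and in \cite{M} a Parseval frame wavelet of
Shannon type is built for $L^2(N)$. In \cite{CM1}, Currey and Mayeli introduce
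Gabor fields over a set $I\subset[-1,1]$. These are measurable choices of a
Parseval Gabor window for each $\l\in I$, and $I$ is called a Heisenberg wavelet
set when all of them generate Parseval wavelet frames. Their main result
\cite[Theorem 4.6]{CM1} says that the Euclidean packing and tiling conditions
characterize these sets as well. In \cite{O1,O2}, conditions of this kind are
used to construct wavelets on $N$ and on other nilpotent groups.

The only proof of the characterization that we know of is the original one, and
most of its length goes into necessity. The dilation condition is obtained first.
It rests on an analogue \cite[Theorem 4.2]{CM1} of \cite[Theorem 3.3.1]{D},
proved with the continuous wavelet transform, a trace-class operator and
estimates for Gaussian sums. This is combined with the norm formula for Parseval
Gabor windows and with the selection of a dilation tile inside $I$. The
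translation condition is then obtained by constructing a function orthogonal to
all lattice translates of a particular Gabor field.

In this paper we take the two conditions in the opposite order, and none of
these steps is needed. Let $g_I$ be the indicator function of
$I\times[-\frac12,\frac12)$. Among the inner products of $g_I$ with its own
lattice translates are all the Fourier coefficients of the plane region
$\{(\l,s):\l\in I,\ |s|\le|\l|/2\}$. The upper frame bound forces this region,
and with it $I$, to have disjoint integer translates. Once that is known, the
frame operator of any Gabor field over $I$ is multiplication by the function
that counts the dyadic dilates of $I$ containing $\l$. This gives both the
dilation condition and the converse.

Two ingredients are taken from earlier work. The computation of the frame
operator is the sufficiency argument of \cite[Propositions 3.3 and 3.9]{CM1},
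carried out without assuming the dilation condition. The substitution $s=\l t$
occurs in the proof of \cite[Proposition 3.5]{CM1}, and in the last theorem of
\cite{CM2} it is combined with periodization in two variables to characterize
orthonormal systems of translates. What we add is the test of a centered window
against itself, and the resulting order of the argument.

Section \ref{prelim} fixes notation. In Section \ref{fields} we prove the two
facts just described (Propositions \ref{sum} and \ref{pack}), and Section
\ref{final} opens with the characterization (Theorem \ref{main}). Although
\cite[Theorem 4.2]{CM1} is no longer needed, it has an interest of its own, so
we close with a short proof of a stronger, pointwise statement (Theorem
\ref{calderon}).

\section{preliminaries}\label{prelim}

All sets and functions are Lebesgue measurable, relations between sets are
understood up to null sets, and $|S|$ is the measure of $S$. A countable family
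$\{\psi_i\}$ in a Hilbert space is a \emph{frame} with bounds $0<A\le B<\infty$
if $A\|f\|^2\le\sum_i|\langle f,\psi_i\rangle|^2\le B\|f\|^2$ for all $f$. It is
a \emph{Parseval frame} if this holds with $A=B=1$.

Write $\L=\R\setminus\{0\}$. Two sets are \emph{translation congruent} if some
bijection between them moves each point by an integer, and \emph{dilation
congruent} if some bijection between them multiplies each point by an integer
power of $2$. The interval $[0,1)$ meets each coset of $\Z$ once, and the
\emph{Shannon set} $I_0=[-1,-\frac12)\cup[\frac12,1)$ meets each dyadic orbit in
$\L$ once. So $I\subset\L$ is translation congruent with a subset of the unit
interval exactly when its integer translates are disjoint, and it is dilation
congruent with $I_0$ exactly when
$$
n_I(\l):=\sum_{j\in\Z}\one_I(2^j\l)=1\quad\text{for a.e. }\l.
$$

As in \cite{CM1}, the group $N$ is $\R^3$ with product and dilations
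$$
xy=(x_1+y_1,\ x_2+y_2,\ x_3+y_3+x_1y_2),\qquad
a\cdot x=(a^{1/2}x_1,\ a^{1/2}x_2,\ ax_3),
$$
and $L^2(\L\times\R)$ is formed with the measure $|\l|\,d\l\,dt$. For $f$ in this
space we write $f_\l=f(\l,\cdot)\in L^2(\R)$. For $x\in N$ and $j\in\Z$ we have
the unitary operators
$$
\hat T_xf(\l,t)=e^{2\pi i\l(x_3-x_2t)}f(\l,t-x_1),\qquad
\hat D_jf(\l,t)=2^{3j/4}f(2^j\l,2^{-j/2}t).
$$
They are the group Fourier transforms of translation and dilation on a
multiplicity-one subspace of $L^2(N)$, but only the formulas will be used. Let
$P_I$ denote multiplication by $\one_I(\l)$, and let $L^2(I\times\R)$ denote its
range. Clearly
\begin{equation}\label{covariance}
\hat D_jP_I\hat D_j^{-1}=P_{2^{-j}I}.
\end{equation}
We fix lattice parameters $\a,\b>0$ for the whole paper and put
$$
\Gamma=\a\Z\times\b\Z\times\Z,\qquad
\U(g)=\{\hat D_j\hat T_\gamma g\}_{j\in\Z,\ \gamma\in\Gamma}.
$$
The case $\a=\b=1$ is the one in \cite[Theorem 4.6]{CM1}.

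Finally, let $F\in L^1(\R^d)$. Parseval's identity for the periodization of $F$
reads
\begin{equation}\label{parseval}
\sum_{n\in\Z^d}\Bigl|\int_{\R^d}F(u)e^{-2\pi i n\cdot u}\,du\Bigr|^2
=\int_{[0,1)^d}\Bigl|\sum_{p\in\Z^d}F(u+p)\Bigr|^2du,
\end{equation}
where both sides may be infinite. If $F$ vanishes outside a set whose integer
translates are disjoint, the right side equals $\int|F|^2$. If $F=\one_\Omega$,
expanding the square shows that it equals
$\sum_{p\in\Z^d}|\Omega\cap(\Omega+p)|$.

\section{Gabor fields, frame sums, and disjoint translates}\label{fields}

In this section $I$ is a subset of $\L$ on which $\a\b|\l|\le1$.

\begin{definition}\label{field}
A function $g\in L^2(I\times\R)$ is a Gabor field over $I$ if, for a.e.\
$\l\in I$, the functions
$$
t\mapsto|\l|^{1/2}e^{-2\pi i\l lt}g(\l,t-k),\qquad k\in\a\Z,\ l\in\b\Z,
$$
form a Parseval frame for $L^2(\R)$.
\end{definition}

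We need one example. It is \cite[Example 3.2]{CM1} with the window centered at
the origin, and is an instance of the construction in \cite{DGM}.

\begin{eg}\label{box}
The function $g_I=\b^{1/2}\,\one_{I\times[-\a/2,\,\a/2)}$ is a Gabor field
over~$I$.
\end{eg}

\begin{proof}
Fix $\l\in I$ and $u\in L^2(\R)$. The functions $|\b\l|^{1/2}e^{-2\pi i\l lt}$,
$l\in\b\Z$, are an orthonormal basis on any interval of length $1/|\b\l|$. Since
$\a\le1/|\b\l|$, each $J_k=k+[-\a/2,\a/2)$ lies in such an interval, so
$$
\sum_{l\in\b\Z}\Bigl|\int_{J_k}u(t)\,|\b\l|^{1/2}e^{2\pi i\l lt}\,dt\Bigr|^2
=\int_{J_k}|u|^2.
$$
Summing over $k\in\a\Z$ gives $\|u\|^2$.
\end{proof}

When $I$ has disjoint integer translates, all Gabor fields over $I$ have the same
frame sum.

\begin{prop}\label{sum}
Suppose that the integer translates of $I$ are disjoint, and let $g$ be a Gabor
field over $I$. Then for every $f\in L^2(\L\times\R)$,
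\begin{equation}\label{multiplier}
\sum_{j\in\Z}\sum_{\gamma\in\Gamma}|\langle f,\hat D_j\hat T_\gamma g\rangle|^2
=\int_\L n_I(\l)\,\|f_\l\|^2\,|\l|\,d\l.
\end{equation}
\end{prop}

\begin{proof}
Put $F_{k,l}(\l)=|\l|\,\langle f_\l,(\hat T_{(k,l,0)}g)_\l\rangle$. This function
vanishes off $I$, it is integrable by the Cauchy--Schwarz inequality, and
$$
\langle f,\hat T_{(k,l,m)}g\rangle=\int F_{k,l}(\l)e^{-2\pi im\l}\,d\l.
$$
Definition \ref{field} gives $\sum_{k,l}|F_{k,l}(\l)|^2=|\l|\,\|f_\l\|^2$ for
a.e.\ $\l\in I$. Summing over $m$ by (\ref{parseval}), we get
$$
\sum_{\gamma\in\Gamma}|\langle f,\hat T_\gamma g\rangle|^2
=\sum_{k,l}\int_I|F_{k,l}(\l)|^2\,d\l=\|P_If\|^2.
$$
Now replace $f$ by $\hat D_j^{-1}f$. By (\ref{covariance}) the right side becomes
$\|P_{2^{-j}I}f\|^2$, and summing over $j$ gives (\ref{multiplier}).
\end{proof}

The hypothesis on $I$ can in turn be read off from a single inequality.

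\begin{prop}\label{pack}
If $\sum_{\gamma\in\Gamma}|\langle g_I,\hat T_\gamma g_I\rangle|^2\le\|g_I\|^2$,
then the integer translates of $I$ are disjoint.
\end{prop}

\begin{proof}
Let $\Omega=\{(\l,s):\l\in I,\ |s|\le\a\b|\l|/2\}$, a bounded subset of $\R^2$.
For $m,n\in\Z$, the substitution $s=-\b\l t$ gives
$$
\begin{aligned}
\langle g_I,\hat T_{(0,\b n,m)}g_I\rangle
&=\int_I\int_{-\a/2}^{\a/2}e^{-2\pi i\l(m-\b nt)}\,\b|\l|\,dt\,d\l\\
&=\iint_\Omega e^{-2\pi i(m\l+ns)}\,ds\,d\l.
\end{aligned}
$$
In particular $\|g_I\|^2=|\Omega|$. By (\ref{parseval}) and the hypothesis,
$$
\sum_{p\in\Z^2}|\Omega\cap(\Omega+p)|
=\sum_{m,n}|\langle g_I,\hat T_{(0,\b n,m)}g_I\rangle|^2\le|\Omega|.
$$
The term $p=0$ is already $|\Omega|$, so all the others vanish. Thus for each
integer $q\ne0$,
$$
0=|\Omega\cap(\Omega+(q,0))|=\a\b\int_{I\cap(I+q)}\min(|\l|,|\l-q|)\,d\l.
$$
The integrand is positive a.e., and so $I\cap(I+q)$ is a null set.
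\end{proof}

The centering of the window matters in the last step. For $\a=\b=1$ and
$I=[-1,1]\setminus\{0\}$, the window $\one_{[0,1]}$ leads to two triangles whose
$\Z^2$-translates tile the plane, although the integer translates of $I$ overlap.

\section{Wavelet sets and a pointwise condition for wavelet generators}
\label{final}

\begin{definition}
A function $g\in L^2(I\times\R)$ is an $I$-wavelet if $\U(g)$ is a Parseval frame
for $L^2(\L\times\R)$. If all Gabor fields over $I$ are $I$-wavelets, then $I$ is
called a Heisenberg wavelet set.
\end{definition}

As in the proofs in \cite{CM1}, the Gabor field and the wavelet system are taken
with the same lattice parameters. For $\a=\b=1$, the equivalence of (i) and (iii)
below is the theorem of Currey and Mayeli.

\begin{thm}\label{main}
For a measurable set $I\subset[-1/(\a\b),1/(\a\b)]$, the following conditions are
equivalent.

\vspace{.1in}\noindent
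(i) $I$ is a Heisenberg wavelet set.

\vspace{.1in}\noindent
(ii) The function $g_I$ is an $I$-wavelet.

\vspace{.1in}\noindent
(iii) $I$ is translation congruent with a subset of the unit interval and
dilation congruent with the Shannon set.
\end{thm}

\begin{proof}
By Example \ref{box}, (i) implies (ii).

Assume (ii). Write the Parseval frame identity for $f=g_I$ and discard the terms
with $j\ne0$. What remains is the hypothesis of Proposition \ref{pack}, so the
integer translates of $I$ are disjoint. Hence (\ref{multiplier}) holds for
$g=g_I$, and its left side is $\|f\|^2$. Taking $f=\one_{E\times[0,1]}$ gives
$\int_En_I(\l)|\l|\,d\l=\int_E|\l|\,d\l$ for every bounded set $E$. Therefore
$n_I=1$ a.e., and (iii) holds.

Assume (iii). Then (\ref{multiplier}) holds with $n_I=1$ for every Gabor field
over $I$, which is (i).
\end{proof}

Proposition \ref{sum} uses only that $\hat D_j$ is unitary and satisfies
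(\ref{covariance}). So under (iii) we still get Parseval frames if each
$\hat D_j$ is multiplied by a unimodular function of $\l$, as in
\cite[Lemma 4.4(b)]{CM1}.

The characterization is now proved, and the rest of the paper is independent of
it. We turn to arbitrary frame generators. The Euclidean model for the next
theorem is due to Chui and Shi \cite{CS}, and the method, averaging the frame sum
over translates, is developed for $\R^d$ in \cite{L}. In \cite{EV}, inequalities
of this type are proved for representations of amenable groups, with an
additional hypothesis on the generator for the lower bound.

\begin{thm}\label{calderon}
Let $g\in L^2(\L\times\R)$, and suppose that $\U(g)$ is a frame for
$L^2(\L\times\R)$ with bounds $A$ and $B$. Then
\begin{equation}\label{pointwise}
A\,\a\b\le\sum_{j\in\Z}\|g_{2^j\l}\|^2\le B\,\a\b\qquad\text{for a.e. }\l\in\L.
\end{equation}
Consequently, the integral of $\|g_\l\|^2/|\l|$ over each of $(0,\infty)$ and
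$(-\infty,0)$ lies between $A\,\a\b\ln2$ and $B\,\a\b\ln2$.
\end{thm}

\begin{proof}
We use the relations $\hat T_x\hat T_y=\hat T_{xy}$ and
$\hat D_j\hat T_x=\hat T_{2^j\cdot x}\hat D_j$, which follow from the formulas,
and the standard identity
\begin{equation}\label{orth}
\int_N|\langle\hat T_yh,g\rangle|^2\,dy=\int_\L\|h_\l\|^2\,\|g_\l\|^2\,|\l|\,d\l,
\qquad h\in L^2(\L\times\R).
\end{equation}
To check it, fix $y_1$ and substitute $s=-\l t$. As a function of $(y_3,y_2)$,
the inner product is then the inverse Fourier transform of the integrable function
$(\l,s)\mapsto h(\l,-s/\l-y_1)\overline{g(\l,-s/\l)}$. Apply Plancherel's theorem
on $\R^2$, undo the substitution, and integrate over $y_1$.

Let $E\subset I_0$, $f=\one_{E\times[0,1]}$, and
$W_j(y)=|\langle\hat T_y\hat D_{-j}f,g\rangle|^2$. Since
$\|(\hat D_{-j}f)_\l\|^2=4^{-j}\one_{2^jE}(\l)$, identity (\ref{orth}) gives
\begin{equation}\label{mass}
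\int_NW_j=4^{-j}\|P_{2^jE}\,g\|^2=\int_E\|g_{2^j\l}\|^2\,|\l|\,d\l.
\end{equation}
The sets $2^jE$ are disjoint, so $\sum_j4^j\int_NW_j\le\|g\|^2$.

For an integer $n\ge0$ we have
$$
|\langle\hat T_{2^n\cdot x}f,\hat D_j\hat T_\gamma g\rangle|^2
=W_j\bigl(\gamma^{-1}(2^{n-j}\cdot x)\bigr).
$$
Sum over $j$ and $\gamma$, and integrate over
$x\in Q=[0,\a)\times[0,\b)\times[0,1)$. The map
$x\mapsto\gamma^{-1}(r\cdot x)$ has Jacobian $r^2$, so the frame inequalities
yield
\begin{equation}\label{average}
A\,\a\b\,\|f\|^2\le\sum_j\int_NW_j(y)\,\nu_{2^{n-j}}(y)\,dy\le B\,\a\b\,\|f\|^2,
\end{equation}
where $\nu_r(y)=r^{-2}\,\#\{\gamma\in\Gamma:\gamma y\in r\cdot Q\}$. Now
$(k,l,m)y=(k+y_1,\ l+y_2,\ m+y_3+ky_2)$. Counting first $k$ and $l$, and then
$m$, we find
$$
\lfloor\sqrt r\rfloor^2\lfloor r\rfloor\le r^2\nu_r(y)
\le\lceil\sqrt r\,\rceil^2\lceil r\rceil.
$$
Thus $\nu_r\to1$ as $r\to\infty$, and $\nu_r\le\max(8,r^{-2})$. In particular
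$\nu_{2^{n-j}}\le8+4^j$ for all $n\ge0$.

Let $n\to\infty$ in (\ref{average}). Fatou's lemma shows that
$\sum_j\int_NW_j<\infty$. Hence $(8+4^j)W_j(y)$ is integrable on $\Z\times N$,
and by dominated convergence the middle term of (\ref{average}) tends to
$\sum_j\int_NW_j$. In view of (\ref{mass}),
$$
A\,\a\b\int_E|\l|\,d\l\le\int_E\sum_j\|g_{2^j\l}\|^2\,|\l|\,d\l
\le B\,\a\b\int_E|\l|\,d\l.
$$
As $E\subset I_0$ is arbitrary, (\ref{pointwise}) holds a.e.\ on $I_0$. The sum is
unchanged by $\l\mapsto2\l$, so it holds a.e.\ on $\L$. Integrating
(\ref{pointwise}) against $d\l/|\l|$ over $[1,2]$ and over $[-2,-1]$ gives the
last assertion, which is \cite[Theorem 4.2]{CM1}.
\end{proof}

\end{document}
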